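\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\newcommand{\dm}{\,d\mu}
\allowdisplaybreaks

\title{Finite-time blow-up and the critical diffusion exponent in a fully parabolic chemotaxis system with singular sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Neumann problem for
\[
\begin{cases}
u_t=\nabla\cdot\big((u+a)^{m-1}\nabla u\big)-\chi\nabla\cdot\big(uv^{-k}\nabla v\big),\\
v_t=\Delta v-v+u
\end{cases}
\]
in a ball of $\mathbb R^n$, $n\ge2$, where $\chi,k,a>0$. If $n=2$ or $k\le1$, we show that solutions of any prescribed mass can blow up in finite time whenever
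\[
m<m_c:=1+\frac{(1-k)_+(n-2)}{n}.
\]
This includes linear diffusion for all $k\in(0,1)$ and $n\ge3$. Together with a recent boundedness theorem of Le, it identifies $m_c$ as the critical exponent when $n=2$, when $k\le\frac12$, and when $k=1$ and $n\le4$. For $1<m<m_c$ we also find the blow-up rate and profile of the constructed solutions.
\end{abstract}

{\small\noindent\textbf{\textit{Mathematics Subject Classification:}} 35B44, 35B33, 35K55, 92C17}

\section{Introduction}

This paper deals with the formation of singularities in the system
\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot\big((u+a)^{m-1}\nabla u\big)-\chi\nabla\cdot\Big(u\dfrac{\nabla v}{v^k}\Big) &\text{in }\Omega\times(0,\infty),\\[4pt]
v_t=\Delta v-v+u &\text{in }\Omega\times(0,\infty),
\end{cases}
\end{equation}
where $\Omega=B_R(0)\subset\mathbb R^n$, $n\ge2$, $\chi,k,a>0$ and $m\in\mathbb R$. We impose
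\begin{equation}\label{bc}
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0\qquad\text{on }\partial\Omega\times(0,\infty),
\end{equation}
and take initial data such that
\begin{equation}\label{ic}
u_0,v_0\in C^\infty(\bar\Omega)\text{ are positive and radial, with }\partial_\nu u_0=\partial_\nu v_0=0\text{ on }\partial\Omega.
\end{equation}
In this variant of the Keller--Segel model \cite{KS}, cells of density $u$ climb the gradient of a signal $v$ which they secrete. The factor $v^{-k}$ weakens their response where the signal is strong.

For $k=0$ the critical exponent is $2-\frac2n$. Solutions are bounded above this value \cite{TW} and may blow up in finite time below it \cite{CS1,CS2}. For $m=1$ see \cite{HV,W13}. The arguments of \cite{CS1,CS2,W13} depend on a Lyapunov functional, whose monotonicity is lost when $k>0$.

For $k>0$, boundedness is known in the logarithmic case $m=k=1$ for small $\chi$ \cite{W11,Fujie}. If the second equation is replaced by $0=\Delta v-v+u$, it is known for all
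\begin{equation}\label{mc}
m>m_c:=1+\frac{(1-k)_+(n-2)}{n}
\end{equation}
by the work of Wang, Ding and Li \cite{WDL}. Le \cite{Le} recently reached the same threshold for \eqref{sys} in a large range of $n$ and $k$. He asked whether there is a critical value of $m$ which separates boundedness from finite-time blow-up.

The closest results on the blow-up side concern the parabolic--elliptic system with $n\ge3$. Nagai and Senba \cite{NS} proved blow-up for $m=1$ and $0<k<1$. Hashira \cite{Ha} treated $1\le m<2-\frac2n$ under the condition
\[
k<\min\Big\{\frac2{n-2},\ \frac{n-2-n(m-1)}{(n(m-1)+1)(n-2)}\Big\},
\]
which for $m>1$ stops short of $m_c$. We know of no earlier blow-up result for the fully parabolic system with $k>0$ and $m<m_c$. Our main theorem reaches the threshold.

\begin{theorem}\label{thm1}
Let $\Omega=B_R(0)\subset\mathbb R^n$, $a>0$ and $\chi>0$, and assume one of the following:
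\begin{align}
&n=2,\quad k\in(0,\infty),\quad m<1;\tag{A}\\
&n\ge3,\quad k=1,\quad m<1;\tag{B}\\
&n\ge3,\quad k\in(0,1),\quad m<1+\frac{(1-k)(n-2)}n.\tag{C}
\end{align}
Then for every $M>0$ there are data satisfying \eqref{ic} and $\int_\Omega u_0=M$ for which the classical solution of \eqref{sys}--\eqref{bc} has a finite maximal existence time $T$, and
\[
\limsup_{t\nearrow T}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty.
\]
\end{theorem}

For $m>1$ we can also describe the singularity. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{theorem}\label{thm2}
Let $n\ge3$, $k\in(0,1)$ and $1<m<m_c$, and put
\[
p=\frac{1-k}{m-1},\qquad \kappa=\frac p{p-1},\qquad c_0=\Big(\frac{\chi}{p}\Big)^{\frac1{m-1}}.
\]
The data in Theorem~\ref{thm1} can be chosen so that, as $t\nearrow T$,
\[
\big((p-1)c_0(T-t)\big)^{\frac1{p-1}}\|v(\cdot,t)\|_{L^\infty(\Omega)}\to1,\qquad
\frac{\|u(\cdot,t)\|_{L^\infty(\Omega)}}{c_0\|v(\cdot,t)\|_{L^\infty(\Omega)}^p}\to1.
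\]
Moreover, for some $r_0>0$ the solution is bounded on $\{|x|\ge r_0\}\times[0,T)$, and
\begin{equation}\label{profile}
u\asymp v^p\asymp\Big(T-t+\frac{|x|^2}{|\log(T-t+|x|^2)|}\Big)^{-\kappa}\qquad\text{for }|x|\le r_0,\ t\in[0,T).
\end{equation}
\end{theorem}

Here $m<m_c$ is equivalent to $2\kappa<n$, that is, to the integrability of the final profile. In particular, these solutions form no Dirac mass.

Table~\ref{tab} places Theorem~\ref{thm1} next to \cite[Theorem 1.1]{Le}. Its second column lists the ranges in which all solutions are global and bounded. The two results together answer Le's question in the following cases.

\begin{corollary}\label{cor}
Suppose that $n=2$ and $k>0$, or $n\ge3$ and $0<k\le\frac12$, or $n\in\{3,4\}$ and $k=1$. Then all solutions of \eqref{sys}--\eqref{ic} are global and bounded if $m>m_c$, and there are solutions of every mass which blow up in finite time if $m<m_c$.
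\end{corollary}

\begin{table}[htbp]
\centering
\caption{Boundedness and blow-up for \eqref{sys} in a ball.}\label{tab}
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|l|l|l|}
\hline
Parameters & Boundedness \cite{Le} & Blow-up (Theorem~\ref{thm1})\\ \hline
$n=2$, $k>0$ & $m>1$ & $m<1$\\ \hline
$n\ge3$, $0<k\le\frac12$ & $m>m_c$ & $m<m_c$\\ \hline
$n\ge3$, $\frac12<k<1$ & $m>\frac{3n-2}{2n}$ & $m<m_c$\\ \hline
$n\ge3$, $k=1$ & $m>\max\{1,\frac{3n-2}{2n+2}\}$ & $m<1$\\ \hline
\end{tabular}
\end{table}

\begin{remark}
For $n\ge3$ and $k>1$ we do not obtain blow-up in a ball. It does occur for every $m<1=m_c$ in a cylinder over a disc, because a planar solution from case (A) is also a solution there. The line $m=m_c$ is not treated in this paper.
\end{remark}

\noindent\textbf{Challenges and main ideas.}
If a fixed mass occupies a ball of radius $\rho$, then $u^{m-1}\sim\rho^{-n(m-1)}$ competes with $v^{1-k}\sim\rho^{-(n-2)(1-k)}$, and for $k\le1$ this suggests the value $m_c$. The difficulty is that $v$ depends on the history of $u$, so the moment method \cite{Nagai,NS} does not apply, while the usual energy is not monotone. We use two different arguments.

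For $m\le1$ we work with the mass function $U=\int_0^ru s^{n-1}ds$ of \cite{JL} and the defect $Y$ in the elliptic relation between $U$ and $v_r$. In these variables we build an energy whose main part behaves like
\[
\frac12\int_0^Rr^{1-\sigma}\big(Y^2+U(R,t)^2-U^2\big)\,dr,\qquad 0<\sigma\ll1.
\]
Because of its weight, this quantity is the size of a moment of $u$. The weight is admissible because its derivative produces a Hardy-type term of the favorable sign. The errors caused by $k>0$ are then of lower order, and the dissipation is large whenever the moment is small.

For $m>1$ the cells diffuse much faster than the signal near a peak. We prove that they stay close to the equilibrium $u=c_0v^p$, so that $v$ nearly solves $v_t=\Delta v+c_0v^p$. The profile \eqref{profile} is the well-known stable profile of that equation \cite{BK,MZ}. We control it by two barriers for $v_r$. The one that bounds $|v_r|$ from below is Souplet's logarithmic refinement \cite{So} (see also \cite{ChS}) of the Friedman--McLeod function \cite{FM}. A third barrier controls the distance of the cells from equilibrium, and it is here that $m<m_c$ is needed.

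Section~\ref{S2} lists the parabolic estimates we use, and Section~\ref{S3} contains local existence and basic bounds. Sections~\ref{S4} and~\ref{S5} treat $m\le1$ and $m>1$. The theorems are proved in Section~\ref{S6}.

\section{Preliminaries}\label{S2}

The first lemma consists of the interior $W^{2,1}_q$ and Schauder estimates, up to the initial time \cite[Chapter IV]{LSU}, \cite[Chapters IV and VII]{Lie}. For $t_1>0$ let $Q_\rho=B_\rho\times(\max\{0,t_1-\rho^2\},t_1]$, and let $[\cdot]_\rho$ denote the norm of $C^{1/2,1/4}(\bar Q_\rho)$.

\begin{lemma}\label{reg}
Let $f\in C^{2,1}(\bar Q_1)$ solve $f_t=b_0\Delta f+b\cdot\nabla f+f_1$, where $K^{-1}\le b_0\le K$ and $|b|\le K$. There are $\eps_0,C>0$, depending only on $K$ and the dimension, such that the following hold. All references to $f(\cdot,0)$ are omitted if $t_1>1$.
\begin{itemize}
\item[(i)] If the oscillation of $b_0$ is at most $\eps_0$, then
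\[
[f]_{1/2}+[\nabla f]_{1/2}\le C\big(\|f\|_\infty+\|f_1\|_\infty+\|f(\cdot,0)\|_{C^2}\big).
\]
\item[(ii)] If $[b_0]_{1/2}+[b]_{1/2}\le K$ and $f(\cdot,0)=0$, then
\[
\sup_{Q_{1/4}}\big(|\nabla f|+|D^2f|\big)\le C\big(\|f\|_\infty+[f_1]_{1/2}\big).
\]
\end{itemize}
\end{lemma}

We also need two smoothing estimates. For the first see \cite[Lemma 4.1]{HW}. The second follows from the method of images.

\begin{lemma}\label{heat}
{\rm(i)} Let $1<p<\frac n{n-1}$, and let $V_t=\Delta V-V+f$ in $\Omega$ with Neumann conditions and $V(\cdot,0)=0$. Then $\|V(\cdot,t)\|_{W^{1,p}}\le C\sup_{s<t}\|f(\cdot,s)\|_{L^1}$.

{\rm(ii)} Let $\Gamma(t,r,\rho)$ be the Neumann heat kernel of the interval $(0,R)$. For $s>1$ and $t\le1$, the norms of $\Gamma(t,r,\cdot)$ and $\Gamma_\rho(t,r,\cdot)$ in $L^{s/(s-1)}(0,R)$ are at most $Ct^{-\frac12-\frac1{2s}}$.
\end{lemma}

\section{Local existence and some estimates}\label{S3}

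We write $r=|x|$ and $d\mu=r^{n-1}dr$. Integrals without limits are over $(0,R)$. Since the mass is arbitrary, we now let $M$ stand for $\int u_0\dm$. Put $D(s)=(s+a)^{m-1}$ and $P(s)=\int_0^sD$. If $k<1$, put $\phi(v)=\frac{\chi}{1-k}v^{1-k}$.

The next statement follows from Amann's theory of triangular parabolic systems \cite{Am}; compare \cite[Lemma 3.1]{Le}.

\begin{lemma}\label{local}
Under \eqref{ic}, problem \eqref{sys}--\eqref{bc} has a unique maximal solution in $C^{2,1}(\bar\Omega\times[0,\Tm))$. It is positive and radial, and it is smooth away from $\partial\Omega\times\{0\}$. It satisfies $\int u\dm=M$ and $v\ge e^{-t}\min v_0$. If $\Tm<\infty$, then $\limsup_{t\nearrow\Tm}\|u(\cdot,t)\|_{L^\infty}=\infty$.
\end{lemma}

Bounds away from the origin imply regularity there.

\begin{lemma}\label{outer}
Let $r_0\in(0,R)$ and $t_*\le\min\{1,\Tm\}$. Suppose that $K^{-1}\le u,v\le K$ for $r\ge r_0/2$ and $t<t_*$, and that the $C^3$ norms of $u_0,v_0$ on $\{r\ge r_0/2\}$ are at most $K$. Then $(u,v)$ is bounded in $C^{2+\alpha,1+\alpha/2}(\{r\ge r_0\}\times[0,t_*))$. The exponent $\alpha>0$ and the bound depend only on $K$, $r_0$ and the parameters of the problem.
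\end{lemma}

\begin{proof}
We apply local estimates from \cite{LSU,Lie} on successively smaller annuli reaching up to $\partial\Omega$. The $W^{2,1}_q$ estimate bounds $\nabla v$. The first equation is then uniformly parabolic in divergence form with bounded coefficients, so $u$ is bounded in a H\"older space. Schauder's estimate applies next to $v$, and finally to the Neumann problem
\[
P(u)_t=D(u)\Delta P(u)-\chi v^{-k}\nabla v\cdot\nabla P(u)-\chi uD(u)\nabla\cdot(v^{-k}\nabla v).\qedhere
\]
\end{proof}

We next introduce the data used for $m\le1$. Let
\[
U(r,t)=\int_0^ru\dm,\qquad \bar U(r)=M(r/R)^n.
\]
Fix a smooth, nonnegative, radially nonincreasing function $\varphi\not\equiv0$ supported in the unit ball. For small $\lambda>0$ set
\begin{equation}\label{data}
u_0=c_\lambda\big(\lambda^{-n}\varphi(x/\lambda)+\lambda\big),\qquad r^{n-1}v_{0r}=\bar U-U(\cdot,0),\qquad v_0(R)=1,
\end{equation}
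where $c_\lambda\asymp1$ is determined by $\int u_0\dm=M$. Then \eqref{ic} holds, and
\[
u_0\le Cr^{-n},\qquad U(\lambda,0)\ge M/2,\qquad -Mr^{1-n}\le v_{0r}\le0.
\]
Until the end of Section~\ref{S4} we use these data and consider times $t<T_1:=\min\{1,\Tm\}$. \emph{All constants are independent of $\lambda$.}

\begin{lemma}\label{vb}
For $1<p<\frac n{n-1}$ and $\eps>0$ we have $\int|v_r|^p\dm\le C_p$ and $e^{-1}\le v\le C_\eps r^{2-n-\eps}$.
\end{lemma}

\begin{proof}
The norms $\|\Delta v_0\|_{L^1}$ and $\|v_0\|_{W^{1,p}}$ are bounded. Lemma~\ref{heat}(i), applied to $v-v_0$, therefore bounds $v$ in $W^{1,p}(\Omega)$. Integrating $v_r$ and using H\"older's inequality gives $v\le Cr^{1-n/p}$. It remains to take $p$ close to $\frac n{n-1}$.
\end{proof}

For linear diffusion we need two more bounds. Sharper estimates of the first type are in \cite{W20,Fu}.

\begin{lemma}\label{ub}
Let $m=1$ and $n\ge3$.
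\begin{itemize}
\item[(i)] There are $C,b>0$ such that $u\le Cr^{-b}$.
\item[(ii)] There is $c>0$ such that if $\lambda^2\le t_1<1$, then $v\ge c(r+\sqrt{t_1})^{-1}$ for $t<\min\{t_1,\Tm\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\varrho=r^{n-1}u$ solves $\varrho_t=(\varrho_r-V\varrho)_r$ with $V=\frac{n-1}r+\chi v^{-k}v_r$. By Lemma~\ref{vb}, $r^{n-1}V$ is bounded in $L^p(0,R)$ for some $p>1$. Choose $q<\infty$ with $\frac1s:=\frac1p+\frac1q<1$, and let $l=(n+1)q$ and $\omega=(r(2R-r))^l$. Then $f=\omega\varrho$ satisfies
\[
f_t=(f_r-f_1)_r+f_2,\qquad f_1=(2\omega'+\omega V)\varrho,\qquad f_2=(\omega''+\omega'V)\varrho,
\]
and $f_r-f_1=0$ at both endpoints. Since $\int\varrho\,dr=M$,
\[
\|f_1\|_{L^s}+\|f_2\|_{L^s}\le C\|r^{l-n-1}\varrho\|_{L^q}\le C\|f\|_{L^\infty}^{1-1/q}.
\]
By Duhamel's formula and Lemma~\ref{heat}(ii), the supremum $S$ of $f$ up to any time $t<T_1$ satisfies $S\le C+CS^{1-1/q}$. Hence $S\le C$.

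(ii) We have $-v_{0r}\ge\frac M4r^{1-n}\ge cr^{-2}$ on $[\lambda,R/2]$. As $v_0\ge1$ is nonincreasing, it follows that $v_0\ge c(r^2+t_1)^{-1/2}$. The function $c\big((r^2+t_1+2nt)^{-1/2}-R^{-1}\big)$ is a subsolution of the heat equation and is negative on $\partial\Omega$. It therefore lies below $e^tv$. Combining this with $e^tv\ge1$ gives the claim.
\end{proof}

\section[]{Weighted energy estimates for $m\le1$}\label{S4}

In this section we assume (A), (B) or (C), together with $m\le1$. Subsection~\ref{s41} derives an energy inequality with a remainder. Subsections~\ref{s42} and~\ref{s43} estimate that remainder.

\subsection{The energy and its dissipation}\label{s41}

Set
\[
w=v_t+v=\Delta v+u,\qquad \xi=D(u)\frac{u_r}u-\chi\frac{v_r}{v^k},\qquad N=\frac{v_r^2}v+\frac v{r^2},\qquad g=v^{-(1-k)_+}.
\]
Then $|v_r|/r\le N$ and
\begin{equation}\label{flux}
U_t=r^{n-1}u\xi,\qquad P(u)_r=u\xi+\chi uv^{-k}v_r.
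\end{equation}
Since $k\le1$ or $n=2$, Lemma~\ref{vb} gives, for each $\eps>0$,
\begin{equation}\label{g}
g+gv^{1-k}\le C,\qquad v^{k-1}\le C_\eps r^{-\eps}g,\qquad v^k\le C_\eps r^{2-n-\eps}.
\end{equation}

Fix $\sigma\in(0,\frac1{10})$ such that $\frac{3\sigma(2-m)}{1-m}\le\frac14$ if $m<1$, and $2\sigma+\frac{12\sigma}{1-k}\le\frac k2$ if $m=1$. Define
\[
\begin{array}{lll}
\beta=(Kr^{-3\sigma})^{\frac1{1-m}},\quad & h(r,s)=-\dfrac{(s+\beta)^{m-1}}{1-m}\quad&\text{if }m<1,\\[8pt]
\beta=1,& h(r,s)=\log(1+s)&\text{if }m=1.
\end{array}
\]
For $m<1$, the large parameter $K$ will be fixed later, and we require $\beta\ge\max\{1,a\}$. For $m=1$ we put $K=1$. Only constants written $C_K$ may depend on $K$. We abbreviate $P=P(u)$, $h=h(r,u)$ and
\[
H=\int_0^uh(r,s)\,ds,\qquad \tilde u=u+\beta^{2-m},\qquad
\theta=\frac{u\,h_s(r,u)}{D(u)}=\frac u{u+\beta}\Big(\frac{u+a}{u+\beta}\Big)^{1-m}.
\]
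Bernoulli's inequality gives $0\le1-\theta\le(2-m)\frac\beta{u+\beta}$. Distinguishing $u\le\beta$ and $u\ge\beta$, we obtain
\begin{equation}\label{theta}
\frac u\theta\le C\tilde u,\qquad (1-\theta)^2\frac u\theta\le C\beta^{2-m}\le C_Kr^{-1/4}.
\end{equation}
Also $|h_r(r,s)|\le C|h(r,s)|/r$ and $P\le Cu$.

The first lemma shows what the dissipation controls.

\begin{lemma}\label{aux}
Let $(j,q)=(n+\sigma,0)$, or let $m=1$ and $(j,q)=(n-\frac k2,k)$. Then
\begin{equation}\label{aux0}
\int r^jv^{-q}\big(N^2+uN+guP\big)\dm\le C\int r^jv^{-q}\big(w^2+v^k\theta u\xi^2\big)\dm+C_K.
\end{equation}
Moreover, put
\[
W=\int r^jv^{-q}w^2\dm,\qquad Q=\int r^jv^{-q-2}v_r^4\dm,\qquad X=\int r^jv^{-q-1}v_r^2w\dm.
\]
Then for each $\Lambda\in(0,\frac{q+1}3)$,
\begin{equation}\label{aux1}
\int r^jv^{-q-1}uv_r^2\dm+\Lambda Q\le X+C_\Lambda\le\frac W\Lambda+2C_\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
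In both cases $j>n-(n-2)q$. Lemma~\ref{vb} therefore yields
\begin{equation}\label{low}
\int r^{j-4}v^{2-q}\dm+\int r^{j-2}v^{1-q}u\dm\le C.
\end{equation}
We insert $w=u+\Delta v$ into $X$ and use $v_r^2\Delta v=\frac13r^{3-3n}\big((r^{n-1}v_r)^3\big)_r$. An integration by parts gives
\[
X=\int r^jv^{-q-1}uv_r^2\dm+\frac{q+1}3Q+\frac{2n-2-j}3\int r^{j-1}v^{-q-1}v_r^3\dm.
\]
By Young's inequality and \eqref{low}, the last term is at most $\eps Q+C_\eps$ in modulus. This proves the first inequality in \eqref{aux1}. The second follows from the first and $X\le\frac\Lambda2Q+\frac W{2\Lambda}$. Together with \eqref{low}, this bounds the terms $N^2$ and $uN$ in \eqref{aux0}.

Next we multiply the second identity in \eqref{flux} by $r^jv^{-q}gv_r$, integrate by parts and use $-\Delta v=u-w$. We get
\[
\int r^jv^{-q}guP\dm\le\int r^jv^{-q}g\big(P|w|+CPN+u|\xi v_r|+\chi v^{1-k}uN\big)\dm.
\]
Here $P|w|\le\frac12uP+Cw^2$ and $gPN+gv^{1-k}uN\le CuN$. By \eqref{g} and \eqref{theta},
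\[
gu|\xi v_r|\le v^k\theta u\xi^2+C\tilde uN,\qquad \tilde uN\le uN+N^2+C_Kr^{-1/2}.
\]
These estimates give \eqref{aux0}.
\end{proof}

We now define $Y=U-\bar U+r^{n-1}v_r$. It vanishes at $r=0$, at $r=R$ and at $t=0$, and
\begin{equation}\label{Y}
Y_r=r^{n-1}\big(w-nMR^{-n}\big),\qquad Y_t=U_t+r^{n-1}(w_r-v_r).
\end{equation}
Our energy is $\mathcal F=\mathcal E+\mathcal H$, where
\[
\mathcal E=\frac12\int r^{1-\sigma}\Big(Y^2+(M-U)(M+U-2\bar U)\Big)dr,\qquad
\mathcal H=\frac1\chi\int r^{n-\sigma}v^kH\dm.
\]
The moment, the dissipation and the remainder are
\begin{gather*}
I=\int r^{2-\sigma}u\dm,\qquad \mathcal D=\int r^{n-\sigma}\big(w^2+v^k\theta u\xi^2\big)\dm,\\
\mathcal R=\int r^{n-\sigma}\Big(v^{k-1}(\tilde uh^2+P)N+v^{2k-2}H^2\Big)\dm.
\end{gather*}
By Lemma~\ref{aux},
\begin{equation}\label{A}
\mathcal A:=\int r^{n+\sigma}\big(N^2+uN+guP\big)\dm\le C\mathcal D+C_K.
\end{equation}

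\begin{lemma}\label{energy}
We have $\mathcal E\ge cI$ and
\[
\mathcal F'+c\mathcal D\le C\mathcal R+C_K.
\]
Moreover, $\limsup_{\lambda\to0}\mathcal F(0)\le0$.
\end{lemma}

\begin{proof}
Since $0\le U\le M$, Fubini's theorem gives
\[
\mathcal E\ge\frac12\int r^{1-\sigma}(M-U)(M-2\bar U)\,dr\ge\frac M2\Big(\frac1{2-\sigma}-\frac2{n+2-\sigma}\Big)I.
\]
The last bracket is positive. At $t=0$ we have $\mathcal E\le CI$ and $\mathcal H\le C\int ru_0\dm$, and both bounds tend to zero with $\lambda$.

By \eqref{flux} and \eqref{Y},
\[
\mathcal E'=\int r^{n-\sigma}u\xi v_r\dm+\int r^{n-\sigma}Yw_r\,dr-\int r^{n-\sigma}Yv_r\,dr.
\]
The last term is bounded above, because $-r^{n-1}v_rY=(U-\bar U-Y)Y\le M^2$. Since $w_r=(r^{1-n}Y_r)_r$, the middle term equals
\[
-\int r^{1-\sigma}Y_r^2\,dr-\frac{\sigma(n-\sigma)}2\int r^{-1-\sigma}Y^2\,dr\le-\frac12\int r^{n-\sigma}w^2\dm+C.
\]
Next,
\[
\mathcal H'=\frac k\chi\int r^{n-\sigma}v^{k-1}H(w-v)\dm-\frac1\chi\int u\xi\,\partial_r\big(r^{n-\sigma}v^kh(r,u)\big)\dm,
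\]
where $\partial_r\big(h(r,u)\big)=\theta(\xi+\chi v^{-k}v_r)+h_r(r,u)$. Adding the two derivatives, we find
\begin{align*}
\mathcal F'\le{}&-\int r^{n-\sigma}\Big(\frac{w^2}2+\frac{v^k\theta u\xi^2}\chi\Big)\dm+\int r^{n-\sigma}(1-\theta)u\xi v_r\dm\\
&+C\int r^{n-\sigma}\Big\{v^ku|\xi h|\Big(\frac1r+\frac{|v_r|}v\Big)+v^{k-1}|H|(|w|+v)\Big\}\dm+C.
\end{align*}
Young's inequality and \eqref{theta} now give
\[
\mathcal F'+2c\mathcal D\le C\mathcal R+C_K\int r^{n-\sigma-1/4}vN\dm+C\int r^{n-\sigma}v^2\dm+C.
\]
We have $\int r^{n-1}v^2\dm\le C$ by Lemma~\ref{vb}. Hence the two integrals on the right contribute at most $\eps\mathcal A+C_{K,\eps}$. We conclude by \eqref{A}.
\end{proof}

The next lemma is a virial inequality. It shows that a small moment forces a large dissipation.

\begin{lemma}\label{virial}
We have $I^{-\sigma/8}\le C(\mathcal D+\mathcal R)+C_K$.
\end{lemma}

\begin{proof}
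We multiply the second identity in \eqref{flux} by $r^{n-1-\sigma/4}v^k$ and integrate. This gives
\[
\chi\int r^{-\sigma/4}(U-\bar U-Y)U_r\,dr=\int r^{n-1-\sigma/4}v^k\big(u\xi-P(u)_r\big)\dm.
\]
By \eqref{g} and \eqref{theta}, the term containing $\xi$ is at most
\[
\mathcal D+C\int r^{n-2+\sigma/2}v^k\tilde u\dm\le\mathcal D+C_K.
\]
In the term containing $P(u)_r$ we integrate by parts. The boundary term at $R$ is negative, and the rest is at most $C\int r^{n-\sigma/4}v^{k-1}PN\dm\le C\mathcal R$. The Cauchy--Schwarz inequality and \eqref{Y} give $|Y|\le Cr^{\sigma/2}(\mathcal D+1)^{1/2}$. Therefore
\[
\int r^{-\sigma/4}UU_r\,dr\le C(\mathcal D+\mathcal R)+C_K.
\]
Let $\rho=(2I/M)^{1/(2-\sigma)}$. If $\rho\ge\min\{1,R\}$, the lemma is trivial. Otherwise $U(\rho,t)\ge M/2$ by Chebyshev's inequality, and the left-hand side is at least $\frac{M^2}8\rho^{-\sigma/4}\ge cI^{-\sigma/8}$.
\end{proof}

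\subsection[The case m<1]{The case $m<1$}\label{s42}

\begin{lemma}\label{Rfast}
If $m<1$, then $|\mathcal H|\le CK^{-1}I$ and $\mathcal R\le CK^{-1}\mathcal D+C_K$.
\end{lemma}

\begin{proof}
Recall that $\beta^{m-1}=K^{-1}r^{3\sigma}\le1$ and $\beta\ge a$. Thus
\[
h^2\le CK^{-1}r^{3\sigma},\qquad |H|\le CK^{-1}r^{3\sigma}u,\qquad |H|\le CP,\qquad P\le K^{-1}r^{3\sigma}u+C\beta.
\]
The second of these bounds and \eqref{g} give the estimate for $\mathcal H$. Using $v^{k-1}\le Cr^{-\sigma/2}g$, we also obtain
\[
\mathcal R\le CK^{-1}\int r^{n+\sigma}(\tilde uN+guP)\dm+C\int r^{n-2\sigma}\beta N\dm\le CK^{-1}\mathcal A+C_K.
\]
The last step is Young's inequality with $\beta\le\beta^{2-m}\le C_Kr^{-1/4}$. Now apply \eqref{A}.
\end{proof}

\subsection[The case m=1]{The case $m=1$}\label{s43}

Here $n\ge3$, $0<k<1$, $P=u$ and $g=v^{k-1}$. The factor $g$ makes $\mathcal R$ small wherever $v$ is large. To handle the remaining set we use a second energy, which is a weighted form of the classical one from \cite{NSY}.

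\begin{lemma}\label{second}
With $j=n-\frac k2$,
\[
\int_0^{T_1}\!\!\int r^jv^{-k}\big(N^2+uN+gu^2\big)\dm\,dt\le C.
\]
\end{lemma}

\begin{proof}
We write $\phi=\phi(v)$, so that $\xi=(\log u-\phi)_r$. Let
\[
\mathcal G=\int r^j\Big(u\log u-u-u\phi+\frac12\phi'v_r^2\Big)\dm-j\int r^{j-n}U\phi\dm.
\]
By \eqref{data}, Lemma~\ref{vb} and \eqref{low}, we have $\mathcal G(0)\le C$ and $\mathcal G\ge-C$. When we differentiate, the two terms containing $\phi U_t$ cancel, and we are left with
\begin{align*}
\mathcal G'={}&-\int r^ju\xi^2\dm-j\int r^{j-1}u\xi\log u\dm\\
&-\int\Big(r^j\phi'w+\frac12r^j\phi''v_r^2+jr^{j-1}\phi'v_r\Big)(w-v)\dm-j\int r^{j-n}U\phi'v_t\dm.
\end{align*}
Call these terms $J_1,\dots,J_4$. We use the notation of Lemma~\ref{aux} with $q=k$.

Lemma~\ref{ub}(i) gives $u\log^2u\le C+Cr^{-1/2}u$. Since $j>\frac52$, it follows that $J_1+J_2\le-\frac12\int r^ju\xi^2\dm+C$.

By Young's inequality and \eqref{low},
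\[
J_3\le-\chi W+\frac{\chi k}2X+\eps(W+Q)+C_\eps.
\]
We can choose $\Lambda\in(\frac k2,\frac{k+1}3)$ in \eqref{aux1}. For small $\eps$ this yields $J_3\le-cW+C$.

In $J_4$ we use $\phi'v_t\ge\Delta\phi-\phi'v$, which holds because $\phi$ is concave. Integration by parts and Young's inequality give
\begin{align*}
J_4&\le C\int\big(r^{j-1}u+r^{j-n-1}\big)v^{-k}|v_r|\dm+C\int r^{j-n}v^{1-k}\dm\\
&\le\eps\int r^jv^{-k-1}uv_r^2\dm+\eps Q+C_\eps\int r^{j-\frac43(n+1)}v^{\frac23-k}\dm+C_\eps.
\end{align*}
The last integral is bounded by Lemma~\ref{vb}, since $v^{2/3-k}\le Cv^{2(1-k)/3}$ and $j-n+\frac23(n-2)k>0$. By \eqref{aux1} we conclude that
\[
\mathcal G'+c\int r^j\big(v^{-k}w^2+u\xi^2\big)\dm\le C.
\]
We integrate this in time and apply \eqref{aux0}.
\end{proof}

\begin{lemma}\label{Rlin}
For each $\eps>0$ there is $C_\eps$ such that, whenever $\lambda^2\le t_1<1$,
\[
\int_0^t\mathcal R\le\eps\int_0^t\mathcal D+C_\eps t_1\qquad\text{for all }t<\min\{t_1,\Tm\}.
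\]
\end{lemma}

\begin{proof}
Lemma~\ref{ub}(i) gives $h^2\le Cr^{-\sigma}$, and $0\le H\le uh$. Hence
\[
\mathcal R\le C\int r^{n-2\sigma}gS\dm,\qquad S:=(u+1)N+gu^2\le N^2+uN+gu^2+1.
\]
Put $\sigma'=\frac{4\sigma}{1-k}$ and let $r_1\in(0,1)$ be small. We split the integral into three parts.

Where $r<r_1$ and $v\ge r^{-\sigma'}$, we have $g\le r^{4\sigma}$. This part is at most $Cr_1^\sigma(\mathcal A+1)$.

Where $r\ge r_1$, the function $u$ is bounded by a constant depending on $r_1$. This part is at most $r_1^\sigma\mathcal A+C(r_1)$.

Where $r<r_1$ and $v<r^{-\sigma'}$, Lemma~\ref{ub}(ii) gives $r^{\sigma'}\le C(r+\sqrt{t_1})$. As $\sigma'<1$ and $r_1$ is small, this implies $r^{2\sigma'}\le Ct_1$. Since $2\sigma+3\sigma'\le\frac k2$, we obtain
\[
r^{n-2\sigma}g\le Cr^{n-2\sigma-\sigma'}v^{-k}\le Ct_1r^{n-k/2}v^{-k}.
\]
By Lemma~\ref{second}, the time integral of this part is at most $Ct_1$.

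The claim now follows from \eqref{A} on fixing $r_1$ small enough.
\end{proof}

\section[]{Construction of blow-up solutions for $m>1$}\label{S5}

We now assume $n\ge3$, $0<k<1$ and $1<m<m_c$. The auxiliary notation of Section~\ref{S4} is no longer in force. Let $p,\kappa,c_0$ be as in Theorem~\ref{thm2}, and let $\gamma=\kappa(m-1)$. Recall that $2\kappa<n$.

Since $m<2$, the function $D(s)/s$ has a primitive $\Pi$ with
\[
\Pi(s)=\frac{s^{m-1}}{m-1}+O(s^{m-2})\qquad\text{as }s\to\infty.
\]
It is an increasing bijection from $(0,\infty)$ onto $\mathbb R$. We write $\phi=\phi(v)$ and introduce
\[
z=\frac{v^{1-p}}{(p-1)c_0},\qquad \eta=\Pi(u)-\phi,\qquad E=1-\frac u{c_0v^p}+(p-1)z.
\]
Then $(c_0v^p)^{m-1}=(m-1)\phi$, and $\phi$ and $v^p$ are constant multiples of $z^{-\gamma}$ and $z^{-\kappa}$. System \eqref{sys} becomes
\begin{align}
z_t&=\Delta z-\kappa\frac{z_r^2}z-1+E,\label{z}\\
\eta_t&=D(u)\Big(\Delta\eta+\frac{u_r}u\eta_r\Big)+\gamma\phi\frac{z_t}z,\qquad D(u)\frac{u_r}u=\phi_r+\eta_r.\label{eta}
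\end{align}
We also put
\[
\tau(t)=z(0,t),\qquad L=\log\frac1z,\qquad y=\frac{z_r}r,\qquad q=\frac{r^2y}z.
\]
Thus $z_r^2/z=yq$ and $\Delta z=ny+ry_r$. We regard $y$ as a smooth radial function on $\mathbb R^{n+2}$. Differentiating \eqref{z} gives
\begin{equation}\label{y}
\mathcal Py=-\frac{\kappa y^2}z(2-q)+\frac{E_r}r,\qquad
\mathcal P:=\partial_t-\partial_r^2-\frac{n+1}r\partial_r+2\kappa\frac{z_r}z\partial_r.
\end{equation}

\subsection{Initial data and bootstrap assumptions}

Fix $\eps\in(0,\frac1{10})$ with $d:=n-\kappa(2+5\eps)>0$, and fix $0<\theta<\min\{\frac12,\frac d8\}$. Let
\[
A=\frac{1-\eps}{2\kappa},\qquad B=\frac{1+\eps}{2\kappa},\qquad \alpha=\gamma(2-\theta).
\]
Then fix $\sigma\in(0,\frac12)$ so small that
\begin{equation}\label{sig}
4\sigma<\gamma\theta,\qquad (1-\theta+\sigma)(2+2\gamma+\sigma)-2(1-\theta)<\alpha.
\end{equation}
Three more small parameters will be chosen in this order: $\delta\in(0,\eps/4)$, $r_0>0$ and $\tau_0\in(0,r_0^3)$. The constants $c,C$ and those in $O(\cdot)$ are independent of all three. The symbol $o(1)$ denotes a quantity which tends to zero uniformly as $r_0\to0$.

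For $r\le4r_0$ define $\hat z\in(0,1)$ by
\[
\int_{\tau_0}^{\hat z(r)}\log\frac1s\,ds=\frac{r^2}{4\kappa}.
\]
Then $cr^2/|\log r|\le\hat z\le r_0^2$. Let $\hat v=((p-1)c_0\hat z)^{-1/(p-1)}$ and $\hat u=\Pi^{-1}(\phi(\hat v))$. Take a smooth cutoff $\zeta$ which equals $1$ for $r\le3r_0$ and $0$ for $r\ge4r_0$, and set
\[
u_0=\zeta\hat u+(1-\zeta)u_*,\qquad v_0=\zeta\hat v+1-\zeta.
\]
Since $2\kappa<n$, we have $\int_0^{4r_0}\hat u\dm=o(1)$. We can therefore choose the constant $u_*\asymp1$ so that $\int u_0\dm=M$. On $\{r\ge r_0/2\}$, the data are bounded in $C^3$ and bounded away from zero, uniformly in $\tau_0$.

Consider the following inequalities. The first three are required for $r\le2r_0$, and the last for $r\ge2r_0$:
\begin{gather}
|z_t+1|\le\tfrac12,\tag{H1}\label{H1}\\
\frac AL\le y\le\frac BL\Big(1-\delta\frac\tau z\Big),\tag{H2}\label{H2}\\
|\eta|\le z^\sigma\phi,\qquad |\eta_r|/r\le z^{\sigma-1}\phi,\tag{H3}\label{H3}\\
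\tfrac12\le u/u_0\le2,\qquad \tfrac12\le v/v_0\le2.\tag{H4}\label{H4}
\end{gather}
At $t=0$ and for $r\le2r_0$ we have $y=\frac1{2\kappa L}$ and $\eta=0$, and \eqref{z} gives $z_t=-1+o(1)$. So all the inequalities are initially strict.

Let $J\subset[0,\Tm)$ be the largest interval starting at $0$ on which they hold. It is relatively closed. By \eqref{H1},
\begin{equation}\label{short}
J\subset[0,2\tau_0],\qquad z\le r_0^2\quad\text{for }r\le2r_0,\ t\in J.
\end{equation}
In the rest of this section $t\in J$. We shall show that \eqref{H1}--\eqref{H4} are strict on $J$.

\begin{lemma}\label{cons}
For $r\le2r_0$ we have
\begin{gather}
\frac{Ar^2}{2(L+1)}\le z-\tau\le\frac{Br^2}{2L},\qquad 0\le q\le(2+5\eps)\Big(1-\frac\tau z\Big),\label{c1}\\
\frac u{c_0v^p}=1+O(z^\sigma),\qquad \frac{D(u)}{(m-1)\phi}=1+O(z^\sigma),\qquad
\frac{u_r}u=-\kappa\frac{z_r}z+O(rz^{\sigma-1}),\label{c2}\\
E=O(z^\sigma),\qquad \frac{E_r}r=O(z^{\sigma-1}),\qquad \tau'=-1+O\Big(\frac1{\log(1/\tau)}\Big).\label{c3}
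\end{gather}
In particular, $r^2\le CzL$ and $z_r^2/z=O(1/L)$.
\end{lemma}

\begin{proof}
By \eqref{H2}, the integral $\int_\tau^z\log\frac1s\,ds$ lies between $Ar^2/2$ and $Br^2/2$. It also lies between $(z-\tau)L$ and $(z-\tau)(L+1)$. This proves the bounds for $z-\tau$. It follows that $q\le\frac{2B}A(1+\frac1L)(1-\frac\tau z)$, which gives \eqref{c1} because $L$ is large.

By \eqref{H3}, $\Pi(u)=\phi(1+O(z^\sigma))$. The expansion of $\Pi$ then gives $u\asymp z^{-\kappa}$ and the first two estimates in \eqref{c2}. The third follows from the second identity in \eqref{eta} and $\phi_r=-\gamma\phi z_r/z$. The bounds on $E$ and $E_r$ follow from \eqref{c2}. Finally, \eqref{z} at the origin reads $\tau'=ny-1+E$.
\end{proof}

\begin{lemma}\label{out}
If $\tau_0$ is small enough, depending on $r_0$, then \eqref{H1}--\eqref{H4} are strict for $r\ge r_0$. Moreover, $|\eta|\le1$ for $r_0\le r\le2r_0$.
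\end{lemma}

\begin{proof}
By \eqref{short}, \eqref{c1}, \eqref{c2} and \eqref{H4}, the functions $u$ and $v$ have positive upper and lower bounds on $\{r\ge r_0/2\}$ which do not depend on $\tau_0$. Lemma~\ref{outer} and \eqref{short} show that on $\{r\ge r_0\}$ the functions $u,v,u_r,v_r,v_t$ differ from their initial values by an amount tending to zero with $\tau_0$. At $t=0$ the inequalities hold there with a margin independent of $\tau_0$.
\end{proof}

\subsection{Estimates for the signal}

\begin{lemma}\label{bar}
If $\delta$ and then $r_0$ are chosen small enough, both inequalities in \eqref{H2} are strict.
\end{lemma}

\begin{proof}
By \eqref{z} and Lemma~\ref{cons},
\[
\mathcal Pz=-1+E-2y+\kappa yq=-1+O(1/L).
\]
For any smooth $\omega$ we have $\mathcal P\omega(z)=\omega'(z)\mathcal Pz-\omega''(z)z_r^2$. Using also the estimate for $\tau'$ and $\tau\le z$, we obtain
\begin{equation}\label{Pb}
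zL^2\,\mathcal P\frac1L=-1+o(1),\qquad zL^2\,\mathcal P\frac\tau{zL}=-L\Big(1-\frac\tau z\Big)+O(1).
\end{equation}
By Lemma~\ref{out}, equality in \eqref{H2} can only occur at a point with $r<r_0$ and $t>0$.

Suppose that $y=A/L$ at such a point. Then $\mathcal P(y-A/L)\le0$ there. However, \eqref{y}, \eqref{c3} and \eqref{Pb} give
\[
zL^2\,\mathcal P\Big(y-\frac AL\Big)\ge-2\kappa A^2+A+o(1)=\eps A+o(1)>0.
\]

Suppose instead that $y$ touches its upper barrier $\bar y$. Then $\mathcal P(y-\bar y)\ge0$ and $B(1-\delta)\le yL\le B$ at that point. Since $q\le3(1-\tau/z)$, the same formulas give
\[
zL^2\,\mathcal P(y-\bar y)\le B-2\kappa B^2+O(\delta)+\big(3\kappa B^2-B\delta L\big)\Big(1-\frac\tau z\Big)+o(1).
\]
We have $B-2\kappa B^2=-\eps B$. Fix $\delta$ so that the term $O(\delta)$ is less than $\eps B/2$. For small $r_0$ we have $\delta L\ge3\kappa B$, so the right-hand side is negative. This is again a contradiction.
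\end{proof}

For a point $(x_1,t_1)$ with $|x_1|\le r_0$ and $t_1\in J\setminus\{0\}$, let $z_1,L_1,\phi_1$ denote the values of $z,L,\phi$ there. We call $(x-x_1)/\sqrt{z_1}$ and $t/z_1$ the \emph{slow variables}.

\begin{lemma}\label{slow}
We have $z_t=-1+o(1)$ for $r\le r_0$, so \eqref{H1} is strict. In the slow variables, the functions $z/z_1$, $\nabla z/\sqrt{z_1}$ and $z_t-E$ satisfy $[\cdot]_{1/2}\le C$.
\end{lemma}

\begin{proof}
By \eqref{short}, the cylinder $Q_1$ in the slow variables lies in $\{r\le2r_0\}$. On it we have $z\asymp z_1$, because $|\nabla\sqrt z|=o(1)$ and $-\frac32\le z_t\le-\frac12$. For the same reasons, $z/z_1$ has a bounded Lipschitz norm in these variables.

Write \eqref{y} in the slow variables, in dimension $n+2$. By Lemma~\ref{cons}, the drift is bounded, and both $y$ and the right-hand side are $O(1/L_1)$. If $Q_1$ reaches $t=0$, the rescaled $C^2$ norm of $y(\cdot,0)=(2\kappa\log(1/\hat z))^{-1}$ is also $O(1/L_1)$. Lemma~\ref{reg}(i) bounds $y$ and its rescaled gradient by $C/L_1$ in the norm $[\cdot]_{1/2}$.

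Since $r/\sqrt{z_1}\le C\sqrt{L_1}$, the functions $ry_r$ and $\nabla z/\sqrt{z_1}=xy/\sqrt{z_1}$ are $O(L_1^{-1/2})$ in that norm. The claims now follow from
\[
z_t-E=-1+ny+ry_r-\kappa|\nabla z|^2/z.\qedhere
\]
\end{proof}

\subsection{Estimates for the cells}

The next lemma is the key step. Its barrier lives on the length scale $\ell\gg\sqrt\tau$, which is slightly larger than the distance over which the cells can equilibrate in the remaining time.

\begin{lemma}\label{key}
We have $|\eta|\le Cz^{2\sigma}\phi$ for $r\le2r_0$.
\end{lemma}

\begin{proof}
Let
\[
\mathcal Qf=f_t-D(u)\Big(f_{rr}+\Big(n-1+\frac{ru_r}u\Big)\frac{f_r}r\Big).
\]
By \eqref{eta}, \eqref{H1} and Lemma~\ref{cons},
\begin{equation}\label{Q}
|\mathcal Q\eta|\le C\frac{D(u)}z,\qquad n+\frac{ru_r}u=n-\kappa q+o(1)\in\Big[\frac d2,\,n+1\Big].
\end{equation}
Put $\ell=\tau^{1/(2+2\gamma+\sigma)}$. Then $\tau\le\ell^2$ and $-\ell'\asymp\ell/\tau$, and we may assume $2\ell<r_0$. Define
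\[
b_0=\begin{cases}\ell^{-\alpha},&r\le\ell,\\ r^{-\alpha}\Big(1+\dfrac\alpha2-\dfrac{\alpha\ell^2}{2r^2}\Big),&r\ge\ell,\end{cases}
\qquad b_1=\tau^{\theta-1-\sigma}(r^2+\tau)^{1-\theta}.
\]
Let $b=b_0-\psi(r/\ell)b_1$, where the smooth cutoff $\psi$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The function $b$ is $C^1$, with bounded second derivatives in space. By \eqref{sig},
\begin{equation}\label{b1}
b_1=o(1)\,\ell^{-\alpha}\qquad\text{for }r\le2\ell.
\end{equation}
Hence $b\asymp(r+\ell)^{-\alpha}$. We claim that $\mathcal Qb>|\mathcal Q\eta|$ for $r<r_0$, $r\ne\ell$.

Let $r<\ell$. Then $b_t\ge(c\ell^{-\alpha}-Cb_1)/\tau\ge0$ by \eqref{b1}. Since $(b_1)_{rr}\ge(1-2\theta)(b_1)_r/r$ and $\theta<d/8$, the second part of \eqref{Q} gives
\[
\mathcal Qb\ge\frac d4D(u)\frac{(b_1)_r}r\ge cD(u)\,\tau^{\theta-1-\sigma}(r^2+\tau)^{-\theta}.
\]
Using $r^2+\tau\le Cz\log\frac1\tau$ and $\tau\le z$, we find
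\[
\mathcal Qb\ge c\,\tau^{-\sigma}\Big(\log\frac1\tau\Big)^{-\theta}\frac{D(u)}z>|\mathcal Q\eta|.
\]

Let $r>\ell$. By \eqref{c1} we have $z\ge cr^2/|\log r|$, and so $D(u)\le Cr^{-2\gamma}|\log r|^\gamma$. By \eqref{b1},
\[
b_t\ge c\frac{\ell^2}\tau r^{-\alpha-2}\ge cr^{-2\gamma-\sigma-\alpha-2},\qquad
|b_{rr}|+\frac{|b_r|}r+\frac1z\le Cr^{-\alpha-2}.
\]
Therefore
\[
\mathcal Qb-|\mathcal Q\eta|\ge r^{-2\gamma-\alpha-2}\big(cr^{-\sigma}-C|\log r|^\gamma\big)>0,
\]
and the claim is proved.

We have $\eta=0$ at $t=0$, and $|\eta|\le1\le b$ at $r=r_0$ by Lemma~\ref{out}. The comparison principle gives $|\eta|\le b$ for $r\le r_0$. Since $z\le\tau+r^2\le(r+\ell)^2$, we obtain
\[
|\eta|\le Cz^{-\alpha/2}=Cz^{-\gamma+\gamma\theta/2}\le Cz^{2\sigma}\phi.
\]
For $r_0\le r\le2r_0$ the same bound follows from Lemma~\ref{out}.
\end{proof}

\begin{lemma}\label{grad}
We have $|\eta_r|/r\le Cz^{2\sigma-1}\phi$ for $r\le r_0$. Consequently, \eqref{H3} is strict.
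\end{lemma}

\begin{proof}
Fix $(x_1,t_1)$ as before. We now use the \emph{fast variables} $2(x-x_1)/\sqrt{z_1}$ and $4\phi_1t/z_1$, in which \eqref{eta} reads
\begin{equation}\label{fast}
\eta_t=\frac{D(u)}{\phi_1}\Delta\eta+\frac{\nabla\phi+\nabla\eta}{\phi_1}\cdot\nabla\eta+f_1.
\end{equation}
Here $f_1$ is $\frac{\gamma z_1\phi}{4\phi_1z}$ times the original derivative $z_t$. Since $\phi_1\ge1$, the fast cylinder $Q_1$ lies in the slow cylinder $Q_{1/2}$, and the H\"older bounds of Lemma~\ref{slow} remain valid on it.

On this cylinder $z/z_1=1+o(1)$, so $D(u)/\phi_1=m-1+o(1)$. The drift and $f_1$ are bounded, by \eqref{H1}, \eqref{H3} and Lemma~\ref{cons}. Put $\Theta=z_1^{2\sigma}\phi_1$, so that $1\le\Theta\le\phi_1$. Lemmas~\ref{key} and~\ref{reg}(i) give
\[
[\eta]_{1/2}+[\nabla\eta]_{1/2}\le C\Theta.
\]
Now $u=\Pi^{-1}(\phi+\eta)$, and the derivative of $\log\Pi^{-1}$ equals $1/D(u)\asymp1/\phi_1$. It follows that $u/u(x_1,t_1)$, $D(u)/\phi_1$ and $E$ are bounded in the norm $[\cdot]_{1/2}$. By Lemma~\ref{slow}, so are the drift and the source in \eqref{fast}. Lemma~\ref{reg}(ii) therefore applies. In the original variables it gives
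\[
\sqrt{z_1}\,|\nabla\eta|+z_1|D^2\eta|\le C\Theta\qquad\text{for }|x-x_1|\le\sqrt{z_1}/8,\ t=t_1.
\]
If $|x_1|\ge\sqrt{z_1}/8$, the gradient bound gives $|\eta_r(x_1,t_1)|\le C|x_1|\Theta/z_1$. Otherwise the same estimate follows from the Hessian bound and $\nabla\eta(0,t_1)=0$.

Finally, $Cz^\sigma<1$ for small $r_0$. So this estimate and Lemmas~\ref{key} and~\ref{out} make \eqref{H3} strict.
\end{proof}

\section{Proof of the main results}\label{S6}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take the data of Section~\ref{S5}. By Lemmas~\ref{out}, \ref{bar}, \ref{slow} and~\ref{grad}, the inequalities \eqref{H1}--\eqref{H4} are strict on $J$. Thus $J$ is both open and closed in $[0,\Tm)$, and so it is the whole interval. By \eqref{short}, $T:=\Tm\le2\tau_0$.

By \eqref{c1}, \eqref{c2} and \eqref{H4}, the solution is bounded for $r\ge r_0$, and $u\le C\tau^{-\kappa}$ for $r\le r_0$. Since $u$ is unbounded by Lemma~\ref{local}, the decreasing function $\tau$ tends to $0$ as $t\nearrow T$. Then \eqref{c3} gives $\tau/(T-t)\to1$. As $z(\cdot,t)$ attains its minimum on $\{r\le2r_0\}$ at the origin, the two limits in the theorem follow from the definition of $z$ and \eqref{c2}.

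Finally, \eqref{c1} gives $z\asymp\tau+r^2/L$, and hence $L\asymp|\log(\tau+r^2)|$. Together with $\tau\asymp T-t$ and \eqref{c2}, this proves \eqref{profile}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The case $m>1$ has just been settled. Let $m\le1$ and take the data \eqref{data}. If $m<1$, we fix $K$ so large that Lemmas~\ref{energy} and~\ref{Rfast} give $\mathcal F\ge cI$ and allow $\mathcal R$ to be absorbed into $\mathcal D$. If $m=1$, then $\mathcal F\ge\mathcal E\ge cI$, and we absorb $\mathcal R$ by Lemma~\ref{Rlin}.

Given $t_1\in(0,1)$, choose $\lambda\le\sqrt{t_1}$ so small that $\mathcal F(0)\le t_1$. Suppose that $\Tm>t_1$. Integrating the inequality of Lemma~\ref{energy}, we obtain in both cases
\[
\sup_{t<t_1}I(t)+\int_0^{t_1}(\mathcal D+\mathcal R)\,dt\le Ct_1,
\]
with $C$ independent of $t_1$ and $\lambda$. Integrating Lemma~\ref{virial} over $(0,t_1)$ then gives
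\[
t_1(Ct_1)^{-\sigma/8}\le Ct_1.
\]
This is false when $t_1$ is small. For such $t_1$ we therefore have $\Tm\le t_1$, and $u$ is unbounded by Lemma~\ref{local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In each of the listed cases, the boundedness condition of \cite[Theorem 1.1]{Le}, recalled in Table~\ref{tab}, reduces to $m>m_c$. Theorem~\ref{thm1} covers $m<m_c$.
\end{proof}

\end{document}
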